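\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\def\SM{\mathrm{SM}}
\def\Des{\mathrm{Des}}
\def\hgt{\mathrm{ht}}
\def\st{\mathrm{st}}
\def\wk{\mathrm{wk}}
\def\one{\mathbf{1}}
\def\cO{\mathcal{O}}
\def\cW{\mathcal{W}}
\DeclareMathOperator{\cok}{cok}

\begin{document}

\begin{center}
{\bf UNIMODALITY OF THE $h^*$-VECTORS OF SCHUBERT MATROIDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\sc Abstract.}
We prove that the base polytope of every Schubert matroid has a unimodal $h^*$-vector. This settles the unimodality conjecture of De Loera, Haws and K\"oppe for Schubert matroids. Unimodality follows from a quadratic inequality between any three consecutive entries. To obtain it, we cut the polytope into fences, attach an algebraic surface to each fence, and glue the Hodge index inequalities of these surfaces. The proof is uniform in the rank and size and needs no computer verification. For uniform matroids, it answers a question of Adiprasito and Zhang. We also show that inverse descents are unimodally distributed on the permutations whose descent sets lie in an interval of the Gale order.

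\section{Introduction}

For subsets $B,S$ of $[n]=\{1,\ldots,n\}$, write $B\le S$ if $|B|=|S|$ and $|B\cap[j]|\ge|S\cap[j]|$ for all $j$. This is the \emph{Gale order}, and the sets $B\le S$ are the bases of the \emph{Schubert matroid} $\SM_n(S)$. Examples are the uniform, minimal, panhandle, notched rectangle and $(a,b)$-Catalan matroids, see Fan and Li \cite{FL}. By a theorem of Derksen and Fink \cite{DF}, a valuative matroid invariant is determined by its values on Schubert matroids.

The base polytope $\mathcal P(M)$ of a matroid $M$ is the convex hull of the indicator vectors of its bases. Its Ehrhart polynomial $i(M,t)$ counts the lattice points of $t\mathcal P(M)$. If $\mathcal P(M)$ has dimension $d$, the \emph{$h^*$-vector} $(h_0,h_1,\ldots)$ of $M$ is defined by
\[
\sum_{t\ge0}i(M,t)z^t=\frac{h_0+h_1z+\cdots+h_dz^d}{(1-z)^{d+1}}.
\]

De Loera, Haws and K\"oppe \cite[Conjecture 2]{DHK} made two predictions: the coefficients of $i(M,t)$ are positive, and the $h^*$-vector is unimodal. The first is false in general, as shown by Ferroni \cite{Fer1}. Fan and Li \cite{FL} gave a formula for $i(\SM_n(S),t)$ and proved positivity for several families of Schubert matroids. Positivity was then established for all lattice path matroids by Ferroni, Morales and Panova \cite{FMP}, and for all positroids by Li and Shao \cite{LS}.

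The second prediction is open. It is known for certain lattice path matroids \cite{KMR}, for matroids of rank two \cite{Fu}, and for wheels and whirls \cite{CF}. Two general approaches have been ruled out. Fu \cite{Fu} found matroids whose $h^*$-polynomials are not real-rooted, and Ferroni \cite{Fer2} showed that a regular unimodular flag triangulation does not force unimodality. Even uniform matroids were settled only recently, by Adiprasito and Zhang \cite{AZ}. They used analytic estimates for $n>400$ and a computer check of the remaining $40\,000$ cases, and asked for a conceptual proof, uniform in the rank and size, without computer verification.

In this paper, we prove the second prediction for all Schubert matroids.

\begin{theo}\label{main}
The $h^*$-vector of every Schubert matroid is unimodal. Moreover, if $1\notin S$ and $n\in S$, that is, if $\SM_n(S)$ has no loops or coloops, then for all $i\ge1$,
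\begin{equation}\label{ineq}
(n+2)\,h_{i-1}h_{i+1}\le h_i\,(h_{i-1}+nh_i+h_{i+1}).
\end{equation}
\end{theo}

Together with \cite{FMP}, this shows that both parts of the conjecture hold for Schubert matroids. Taking $S=\{n-r+1,\ldots,n\}$, we obtain a proof of the kind asked for in \cite{AZ}.

\begin{coro}[Adiprasito and Zhang \cite{AZ}]
The $h^*$-vector of the uniform matroid $U_{r,n}$ is unimodal.
\end{coro}

\subsection{Words with restricted descent sets}

Theorem \ref{main} is a special case of a statement about words. Fix $m\ge1$ and $A\subseteq[m-1]$. For a word $\rho\in[T]^m$, let
\[
\Des_A(\rho)=\{j\in[m-1]\colon \rho_j>\rho_{j+1},\ \text{or}\ \rho_j=\rho_{j+1}\ \text{and}\ j\in A\}.
\]
For $D\subseteq[m-1]$, let $\Omega_D(T)$ be the number of $\rho\in[T]^m$ with $\Des_A(\rho)=D$.

\begin{theo}\label{words}
Let $[L,U]$ be a nonempty interval of the Gale order on the subsets of $[m-1]$, and write
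\[
\sum_{T\ge1}\ \sum_{D\in[L,U]}\Omega_D(T)z^{T-1}=\frac{\sum_jh_jz^j}{(1-z)^{m+1}}.
\]
Then $(h_j)$ is unimodal, and for all $i\ge1$,
\begin{equation}\label{ineq2}
(m+3)\,h_{i-1}h_{i+1}\le h_i\,(h_{i-1}+(m+1)h_i+h_{i+1}).
\end{equation}
\end{theo}

\begin{coro}\label{perm}
Let $\omega$ be a permutation of $[m]$. The number of permutations $\pi$ of $[m]$ with descent set in $[L,U]$ such that $\omega\pi^{-1}$ has $j$ descents is a unimodal function of $j$.
\end{coro}

We do not settle the conjecture for all matroids, or even for all lattice path matroids. The reduction to Theorem \ref{words} uses a vertex of $\mathcal P(\SM_n(S))$ at which all the partial sum inequalities are tight.

\subsection{The method}

We realize three consecutive $h$-numbers of each $\Omega_D$ as intersection numbers on a projective surface. The Hodge index theorem then gives \eqref{ineq2} for a single set $D$. Since \eqref{ineq2} is not preserved by sums, we compare the surfaces of neighboring sets $D$ along suitable curves. An identity for the self-intersections of these curves allows us to add up the inequalities.

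Several ingredients come from earlier work. The passage to words is a lattice version of Stanley's map \cite{Sta1}; half-open hypersimplices were studied in this way by Li \cite{Li}. Decompositions of lattice path matroid polytopes into fences, or snakes, appear in \cite{Bid,KMR,FMP}. Nadeau and Tewari \cite{NT} expressed the numerators of similar series by intersection numbers on the permutahedral variety. The use of Hodge-type inequalities for matroid invariants goes back to Huh \cite{Huh}, and our gluing is modeled on the triple point formula for degenerations of surfaces \cite{Fri}.

The paper is arranged as follows. Section 2 collects facts on labeled posets and surfaces. In Section 3, we deduce Theorem \ref{main} and Corollary \ref{perm} from Theorem \ref{words}. Section 4 contains the combinatorics of fences, and Section 5 constructs the surfaces. Theorem \ref{words} is proved in Section 6.

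\section{Preliminaries}

For a polynomial $f(T)$ of degree at most $d$, define $h^d_j(f)$ by
\[
\sum_{T\ge1}f(T)z^{T-1}=\frac{\sum_jh_j^d(f)z^j}{(1-z)^{d+1}}.
\]
Equivalently,
\begin{equation}\label{hnum}
h^d_{k-1}(f)=\sum_{j=0}^{k-1}(-1)^j\binom{d+1}{j}f(k-j).
\end{equation}

Let $P$ be a poset with $d$ elements and an injective labeling $\omega\colon P\to\mathbb R$. A cover $a\lessdot b$ is \emph{strict} if $\omega(a)>\omega(b)$, and \emph{weak} otherwise. The \emph{order polynomial} $\Omega(T)$ counts the order-preserving maps $P\to[T]$ that increase strictly along strict covers. It has degree $d$, and $h^d_j(\Omega)$ is the number of linear extensions whose sequence of labels has $j$ descents \cite[Section 3.15]{Sta2}. Let $\st(P)$ and $\wk(P)$ be the largest numbers of strict covers and of weak covers in a saturated chain.

\begin{lem}\label{support}
We have $h_j^d(\Omega)>0$ if and only if $\st(P)\le j\le d-1-\wk(P)$.
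\end{lem}

\begin{proof}
The least positive integer $T$ with $\Omega(T)>0$ is $\st(P)+1$, so the least number of descents is $\st(P)$. Replacing $\omega$ by $-\omega$ gives the largest number. Any two linear extensions are connected by transpositions of adjacent entries, each of which changes the number of descents by at most one.
\end{proof}

We use Mumford's intersection pairing on the Weil divisors of a normal projective surface $X$ over an algebraically closed field \cite{Mum}. It extends the pairing on Cartier divisors. Distinct irreducible curves have nonnegative product, and disjoint curves have product zero. We need two standard facts, see \cite[Theorem V.1.9]{Har}, \cite{Mum} and \cite[Example 8.3.11]{Ful}.
\begin{enumerate}
\item[(S1)] (Hodge index theorem.) The pairing has at most one positive eigenvalue.
\item[(S2)] Suppose that a morphism from $X$ to a projective variety has two-dimensional image. The curves that it contracts span a negative definite subspace $\mathcal N$. If all common components of two effective divisors are contracted, then their orthogonal projections to $\mathcal N^\perp$ have nonnegative product.
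\end{enumerate}
Indeed, the projections in (S2) are the pullbacks of two effective divisors without common components on the normal surface given by the Stein factorization.

\section{Proof of Theorem \ref{main}}

Let $\epsilon_j=1$ for $j\in A$ and $\epsilon_j=0$ otherwise. The \emph{height} of $D\subseteq[m-1]$ at $p\in[m]$ is $\hgt_D(p)=|D\cap[p-1]|$. Thus $D\in[L,U]$ if and only if $\hgt_U(p)\le\hgt_D(p)\le\hgt_L(p)$ for all $p$.

\begin{lem}\label{bij}
The words $\rho\in[T]^m$ with $D=\Des_A(\rho)\in[L,U]$ correspond bijectively, by $y_p=\rho_p-1+T\,\hgt_D(p)$, to the integer solutions of
\begin{equation}\label{system}
\epsilon_j\le y_{j+1}-y_j\le T-1+\epsilon_j,\qquad T\,\hgt_U(p)\le y_p<T(\hgt_L(p)+1),
\end{equation}
where $j\in[m-1]$ and $p\in[m]$.
\end{lem}

\begin{proof}
Write $y_p=\rho_p-1+T\gamma_p$ with $\rho_p\in[T]$ and $\gamma_p\in\mathbb Z$. The first condition says that $\gamma_{j+1}-\gamma_j$ is $1$ if $\rho_{j+1}<\rho_j+\epsilon_j$ and is $0$ otherwise. The second says that $\hgt_U(p)\le\gamma_p\le\hgt_L(p)$. In particular, $\gamma_1=0$.
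\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{words}]
If $1\in S$ or $n\notin S$, we may remove that coloop or loop without changing the Ehrhart polynomial. So let $1\notin S$, $n\in S$ and $|S|=r$. The polytope $t\mathcal P(\SM_n(S))$ is given by
\[
0\le x_p\le t,\qquad x_1+\cdots+x_p\ge t\,|S\cap[p]|,\qquad x_1+\cdots+x_n=tr,
\]
since this system is totally unimodular. Put
\[
m=n-1,\quad T=t+1,\quad L=[r-1],\quad A=U=\{s-1\colon s\in S,\ s<n\},
\]
and $y_p=x_1+\cdots+x_p+|S\cap[p]|$ for $p\in[m]$. Then $\hgt_U(p)=|S\cap[p]|$, and
\[
x_1=y_1,\qquad x_{j+1}=y_{j+1}-y_j-\epsilon_j,\qquad x_n=rT-1-y_m.
\]
Hence the conditions on $x$ become \eqref{system}, except for the bounds $y_p<T\min\{p,r\}$ with $1<p<m$, which follow from the others. By Lemma \ref{bij},
\[
i(\SM_n(S),t)=\sum_{D\in[L,U]}\Omega_D(t+1).
\]
The summands are order polynomials of degree $m$, as explained below. So the $h^*$-vector is the sequence in Theorem \ref{words}, and \eqref{ineq2} becomes \eqref{ineq}.
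\end{proof}

Fix a permutation $\omega$ of $[m]$ with descent set $A$. The \emph{fence} $P_D$ is the poset on $[m]$ with covers $j\gtrdot j+1$ for $j\in D$ and $j\lessdot j+1$ for $j\notin D$, labeled by $\omega$. The cover between $j$ and $j+1$ is strict precisely when $j$ lies in exactly one of $A$ and $D$. Therefore $\Omega_D$ is the order polynomial of $P_D$.

For example, $U_{2,4}$ has $m=3$, $A=\{2\}$ and $[L,U]=\{\{1\},\{2\}\}$. The two fences contribute $z+z^2$ and $1+z$, so the $h^*$-vector is $(1,2,1)$.

\begin{proof}[Proof of Corollary \ref{perm}]
The linear extensions of $P_D$ are the sequences $\pi^{-1}(1),\ldots,\pi^{-1}(m)$, where $\pi$ has descent set $D$. Apply Theorem \ref{words} with $A$ the descent set of $\omega$.
\end{proof}

\section{Fences}

We regard $j\in[m-1]$ as a \emph{step} joining the \emph{positions} $j$ and $j+1$. Given $D$, the step $j$ is \emph{vertical} if $j\in D$ and \emph{horizontal} otherwise. A \emph{run} is a maximal interval of steps of one kind, and a \emph{corner} is a position at which two runs meet.

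The \emph{flip} $D^p$ of $D$ at a corner $p$ exchanges the kinds of the steps $p-1$ and $p$. It changes the height only at $p$. Flips at corners $p,q$ with $|p-q|\ge2$ commute, and we call $\{D,D^p,D^q,D^{pq}\}$ a \emph{square}. If three members of a square lie in $[L,U]$, so does the fourth.

\subsection{Transfer matrices}

Let $\one\in\mathbb R^T$ be the all-ones vector and $J=\one\one^{\top}$. Let $H$ be the $T\times T$ matrix with $H(a,b)=1$ for $a\le b$ and $H(a,b)=0$ otherwise. Put
\[
V=J-H,\qquad K=TI-J,\qquad H_j=H-\epsilon_jI,\qquad V_j=J-H_j=V+\epsilon_jI.
\]
Then $KJ=JK=0$, and $\Omega_D=\one^{\top}F_1\cdots F_{m-1}\one$, where $F_j=H_j$ for a horizontal step and $F_j=V_j$ for a vertical step.

Introduce a variable $x_R$ for each run $R$ of $D$. We define a $\mathbb Q[T]$-linear functional $\langle\,\cdot\,\rangle_D$ as follows. To evaluate $\prod_Rx_R^{c_R}$, insert in the above product the matrix $H^{c_R}$ into each horizontal run $R$, and $V^{c_R}$ into each vertical run $R$. The matrices within a run commute, and the result is the order polynomial of a fence with $m+\sum c_R$ elements.

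If the runs $R$ and $R'$ meet at the corner $p$, put
\[
\theta_p=T-x_R-x_{R'}.
\]
A product of distinct $\theta_p$ is evaluated by inserting $K=TI-H-V$ between $F_{p-1}$ and $F_p$ for each factor.

\begin{lem}\label{flat}
Let $p$ be a corner of $D$.
\begin{enumerate}
\item[(a)] We have $\langle\theta_p\rangle_D=\langle\theta_p\rangle_{D^p}$. If $q$ is a corner with $|p-q|\ge2$, then $\langle\theta_p\theta_q\rangle$ is the same for the four members of the square.
\item[(b)] We have
\[
\langle\theta_p^2\rangle_D+\langle\theta_p^2\rangle_{D^p}=\sum_{E\in\{D,D^p\}}\ \sum_{\substack{q=p\pm1\\ q\text{ a corner of }E}}\langle\theta_p\theta_q\rangle_E.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $KJ=JK=0$, we have
\[
G:=H_{p-1}KV_p=-H_{p-1}KH_p=V_{p-1}KH_p,
\]
which gives (a).

Let $C=HV-VH=KH-HK$. At a corner where a horizontal step precedes a vertical one, $\theta_p^2$ inserts
\[
T^2I-2T(H+V)+H^2+2HV+V^2=K^2+C=TK+C.
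\]
At a corner of the other kind it inserts $TK-C$. So the left side of (b) is obtained by replacing $F_{p-1}F_p$ with
\[
2TG+H_{p-1}CV_p-V_{p-1}CH_p=2TG+H_{p-1}CJ-JCH_p.
\]
Since $CJ=KH_pJ$ and $JC=-JH_{p-1}K$, this matrix equals
\[
2TG-GJ-JG=KG+GK.
\]
If $p>2$, then $p-1$ is a corner of exactly one $E\in\{D,D^p\}$, and $KG$ contributes $\langle\theta_{p-1}\theta_p\rangle_E$. If $p=2$, it contributes zero because $\one^{\top}K=0$. The term $GK$ is treated in the same way.
\end{proof}

\subsection{Active fences}

From now on, fix $i$ with $1\le i\le m-2$. Write $h_j(D)=h^m_j(\Omega_D)$, $\st(D)=\st(P_D)$ and $\wk(D)=\wk(P_D)$. We call $D$ \emph{active} if $h_{i-1}(D)+h_i(D)+h_{i+1}(D)>0$. By Lemma \ref{support}, this means that
\begin{equation}\label{active}
\st(D)\le i+1\quad\text{and}\quad\wk(D)\le m-i.
\end{equation}

\begin{lem}\label{cond}
The number $h_i^{m+1}(\langle\theta_p\rangle_D)+h_{i+1}^{m+1}(\langle\theta_p\rangle_D)$ is positive if $D$ and $D^p$ are both active, and is zero otherwise.
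\end{lem}

\begin{proof}
For $a,b\in[T]$, the sets $\alpha=\{c\colon H_{p-1}(a,c)=1\}$ and $\beta=\{c\colon V_p(c,b)=1\}$ are upper intervals of $[T]$, so one contains the other. Hence
\[
G(a,b)=T|\alpha\cap\beta|-|\alpha||\beta|=|\alpha\cap\beta|\,(T-|\alpha\cup\beta|).
\]
The two factors are the $(a,b)$ entries of $H_{p-1}V_p$ and $V_{p-1}H_p$. Thus $\langle\theta_p\rangle_D$ is the order polynomial of the poset $P'$ obtained from $P_D$ by replacing $p$ with two elements $p^-\lessdot p\pm1\lessdot p^+$, both with labels close to $\omega(p)$.

A maximal chain of $P'$ is either a chain of $P_D$ or $P_{D^p}$, or one of the chains $p^-\lessdot p\pm1\lessdot p^+$, which have one strict and one weak cover. So $\st(P')=\max\{\st(D),\st(D^p),1\}$, and likewise for $\wk$. Now compare Lemma \ref{support} for $P'$ with \eqref{active}.
\end{proof}

\begin{lem}\label{conn0}
For every integer $c\ge1$, the sets $\{D\in[L,U]\colon\st(D)\le c\}$ and $\{D\in[L,U]\colon\wk(D)\le c\}$ are connected under flips. Moreover, the sequence $(h_j)$ of Theorem \ref{words} has no internal zeros.
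\end{lem}

\begin{proof}
Let $T=c+1$, so that $\st(D)\le c$ if and only if $\Omega_D(T)>0$. Changing one coordinate of a solution of \eqref{system} by one either preserves $D$ or flips it. It therefore suffices to connect any two solutions $y\ne y'$ by such changes.

We may assume that $\max_p(y_p-y_p')>0$. Say that a position $p$ is blocked by its neighbor $q$ if lowering $y_p$ by one violates the bound on $y_q-y_p$. If $p$ attains the maximum and is blocked by $q$, then $q$ attains it too. Two neighbors cannot block each other, since $T\ge2$. So some position attaining the maximum is not blocked, and lowering that coordinate brings $y$ closer to $y'$. This proves the claim for $\st$. Replacing $A$ by its complement proves it for $\wk$.

A run of $D^p$ contains at most one of the steps $p-1,p$, and its other steps lie in a run of $D$. So a flip changes $\st$ by at most one. Since $[L,U]$ is connected, the values of $\st$ on it form an interval. The last assertion now follows from Lemma \ref{support}.
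\end{proof}

\begin{lem}\label{conn}
The active members of $[L,U]$ are connected under flips.
\end{lem}

\begin{proof}
Call $D$ \emph{high} if $\st(D)\ge i+2$ and \emph{low} if $\wk(D)\ge m-i+1$. No square contains both a high member $D$ and a low member $E$. Otherwise, as $(i+2)+(m-i+1)=(m-1)+4$, some run of $D$ would contain four steps that are strict for $D$ and weak for $E$. But a run of $D$ contains at most two steps on which $D$ and $E$ differ.

Suppose that the active members split into nonempty sets $\mathcal G_1,\mathcal G_2$ with no flip between them. For a flip from $D$ to $E$, put $\chi(D,E)=-\chi(E,D)=1$ if $D\in\mathcal G_1$ and $E$ is high, and put $\chi=0$ on all other flips. Let $g$ be the indicator function of $\mathcal G_1$. Then $\chi(D,E)=0$ if neither set is high, and $\chi(D,E)=g(D)-g(E)$ if neither is low. Hence $\chi$ sums to zero around each square.

The interval $[L,U]$ is a distributive lattice whose covers are the flips, so any two saturated chains with the same endpoints are related by squares. Summing $\chi$ along chains from $L$, we find a function $f$ with $\chi(D,E)=f(D)-f(E)$. By Lemma \ref{conn0}, $f$ is constant on the members that are not high, and $f-g$ is constant on those that are not low. Then $g$ is constant on $\mathcal G_1\cup\mathcal G_2$, a contradiction.
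\end{proof}

\section{Degeneracy surfaces}

Put $N=m+3$, and for corners $p,q$ of $D$ put $\tau_D(p,q)=h_{i+1}^{m+2}(\langle\theta_p\theta_q\rangle_D)$. This section proves the following proposition.

\begin{prop}\label{surf}
For each $D\subseteq[m-1]$, there is a real symmetric bilinear form with at most one positive eigenvalue, together with vectors $\eta,\eta'$, vectors $e_p$ indexed by the corners, and numbers $\nu_R\ge0$ indexed by the runs, such that:
\begin{enumerate}
\item[(1)] $\eta^2=N(Nh_{i+1}(D)-h_i(D))$, \ $\eta'^2=N(Nh_{i-1}(D)-h_i(D))$ \ and \ $\eta\eta'=N(N-1)h_i(D)$;
\item[(2)] $\eta e_p=Nh_{i+1}^{m+1}(\langle\theta_p\rangle_D)$ \ and \ $\eta'e_p=Nh_i^{m+1}(\langle\theta_p\rangle_D)$;
\item[(3)] $e_pe_q=\tau_D(p,q)+\sum\nu_R$, summed over the runs $R$ having both $p$ and $q$ as endpoints, where $p=q$ is allowed;
\item[(4)] $e_pe_q\ge0$ for $p\ne q$;
\item[(5)] the form is zero if $D$ is not active.
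\end{enumerate}
\end{prop}

\subsection{A toric variety}

Let $k=i+2$, so that $3\le k\le N-3$. Let $Y$ be the smooth complex projective toric variety of the polytope
\[
\{x\in[0,1]^N\colon x_1+\cdots+x_N=k-\tfrac12\}.
\]
It has dimension $N-1=m+2$. Let $Z_s$ and $Z_s'$ be the divisors of the facets $x_s=0$ and $x_s=1$. They are disjoint, and the class $\delta=Z_s-Z_s'$ does not depend on $s$. A point of $Y$ lies on at most $N-k$ of the $Z_s$ and on at most $k-1$ of the $Z_s'$. Put
\[
\eta=\sum_sZ_s,\qquad\eta'=\sum_sZ_s',\qquad\sigma=\eta-(N-k)\delta.
\]

\begin{lem}\label{integral}
Let $Z$ be the intersection of $a$ divisors $Z_s$ and $b$ divisors $Z'_s$, all with distinct indices, where $a+b\le2$. Let $d=N-1-a-b$. For every polynomial $f$ of degree at most $d$,
\[
\int_Z\delta^df(\sigma/\delta)=h^d_{k-1-b}(f).
\]
\end{lem}

\begin{proof}
For $-1<u<0$, the class $\sigma+u\delta$ is ample, and its polytope is the slice of $[0,1]^N$ at level $k+u$. The face corresponding to $Z$ is the slice of $[0,1]^{d+1}$ at level $k-b+u$. Computing its normalized volume by inclusion-exclusion gives
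\[
\int_Z(\sigma+u\delta)^d=\sum_{j=0}^{k-b-1}(-1)^j\binom{d+1}{j}(k-b-j+u)^d.
\]
By \eqref{hnum}, this is the assertion for $f=(T+u)^d$. These polynomials span all polynomials of degree at most $d$.
\end{proof}

Let $\Gamma=\bigoplus_s\cO(-Z_s)$. There are diagonal maps
\[
\pi_0\colon\Gamma\to\cO^N,\qquad\pi_1\colon\Gamma\to\cO(-\delta)^N,
\]
whose $s$-th entries vanish on $Z_s$ and on $Z_s'$, respectively. For a pair $W=(W_0,W_1)$ of subspaces of $(\mathbb C^N)^*$, let $\cW=(W_0\otimes\cO)\oplus(W_1\otimes\cO(\delta))$, and consider the pairing
\begin{equation}\label{pairing}
\Gamma\otimes\cW\to\cO,\qquad v\otimes\kappa\mapsto\kappa_0(\pi_0v)+\kappa_1(\pi_1v).
\end{equation}
At a point $y\in Y$, denote its two null spaces by $\ker W\subseteq\Gamma_y$ and $\cok W\subseteq\cW_y$.

We call $W_0$ \emph{uniform} if it has dimension $k$ and all its Pl\"ucker coordinates are nonzero. We define uniformity of $W_1$ in the same way, with dimension $N-k$.

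\begin{lem}\label{inj}
Let $\epsilon\in\{0,1\}$. If $W_{1-\epsilon}$ is uniform, then at every point of $Y$ the map $\pi_\epsilon$ is injective on $\ker W$, and $\kappa\mapsto\kappa_\epsilon$ is injective on $\cok W$.
\end{lem}

\begin{proof}
Let $\epsilon=0$. If $v\in\ker W$ and $\pi_0v=0$, then $\pi_1v$ has at most $N-k$ nonzero entries and is annihilated by $W_1$. So $\pi_1v=0$, and $v=0$ because $Z_s\cap Z_s'=\emptyset$. If $\kappa\in\cok W$ and $\kappa_0=0$, then $\kappa_1$ has at least $N-k$ zero entries, so $\kappa_1=0$. The case $\epsilon=1$ is the same, with $k$ in place of $N-k$.
\end{proof}

Suppose that both spaces are uniform, so that $\Gamma$ and $\cW$ have rank $N$. Since $Z_s^2=\delta Z_s$, taking logarithms of the total Chern classes gives
\begin{equation}\label{chern}
\frac{c(\cW^\vee)}{c(\Gamma)}=(1-\delta)^{-\sigma/\delta},\qquad\frac{c(\Gamma^\vee)}{c(\cW)}=(1+\delta)^{\sigma/\delta}.
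\end{equation}

\subsection{The surface of a fence}

Fix $D$. Let $\mathcal Q$ be the variety of sequences of pairs $W^1,W^{3/2},W^2,\ldots,W^m$ satisfying the following conditions. Both spaces of $W^p$ are uniform for every integer $p$. The pairs $W^j,W^{j+1/2},W^{j+1}$ differ only in the component $\epsilon=\epsilon_j$. If the step $j$ is horizontal, then $W^j_\epsilon$ and $W^{j+1}_\epsilon$ are hyperplanes in $W^{j+1/2}_\epsilon$. If it is vertical, then $W^{j+1/2}_\epsilon$ is a hyperplane in both of them. The variety $\mathcal Q$ is smooth and irreducible, being open in a tower of projective bundles over a product of two Grassmannians.

Let $\mathcal X$ parametrize a point of $Y\times\mathcal Q$ together with one line for each run $R$. This line is required to lie in
\begin{equation}\label{lines}
\bigcap_{j\in R}\ker W^{j+1/2}\quad\text{if $R$ is horizontal},\qquad\bigcap_{j\in R}\cok W^{j+1/2}\quad\text{if $R$ is vertical}.
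\end{equation}
If the first step is vertical, we add an empty horizontal run at position $1$, whose line lies in $\ker W^1$. Let $x_R$ also denote the first Chern class of the dual of the line of $R$.

As a scheme, $\mathcal X$ is built from left to right by three operations.
\begin{itemize}
\item Choose a line $v\subseteq\Gamma$ and impose the $N$ equations $v\subseteq\ker W^1$.
\item At a step $j\in R$, impose the single equation saying that the current line lies in $\ker W^{j+1/2}$ or $\cok W^{j+1/2}$. On the fibers over $\mathcal Q$, its class is $x_R-\epsilon_j\delta$ for a horizontal step and $x_R+\epsilon_j\delta$ for a vertical step.
\item When a new run starts at $p$, choose its line in $\cW^p$ or $\Gamma$, and require it to lie in $\cok W^p$ or $\ker W^p$. This takes $N-1$ equations, because the pairing with the previous line is already zero.
\end{itemize}
So every component of $\mathcal X$ has dimension at least
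\[
\dim\mathcal Q+2(N-1)-N-(m-1)=\dim\mathcal Q+2.
\]

At a point of $\mathcal X$, put $c_p=\dim\ker W^p-1=\dim\cok W^p-1\ge0$. Call a horizontal step $j$ \emph{persistent} if $\ker W^{j+1/2}=\ker W^j$, and a vertical step persistent if $\cok W^{j+1/2}=\cok W^j$. We stratify $\mathcal X$ by the numbers $c_p$ and the set of persistent steps. The \emph{defect} of a stratum is $\dim\mathcal Q+2$ minus its dimension.

\begin{lem}\label{defect}
A persistent step $j$ has $c_{j+1}\ge c_j$. The defect of a nonempty stratum is at least
\begin{equation}\label{def}
\binom{c_m+1}{2}+\#\{\text{steps that are not persistent}\}+\sum_{\substack{p\ge2\\ p\text{ not a corner}}}c_p.
\end{equation}
\end{lem}

\begin{proof}
We follow the construction, choosing each pair when it is first needed, and record the loss against the expected dimension.

At the start, let $c=c_1$. By Lemma \ref{inj}, both $\pi_0$ and $\pi_1$ are injective on $\ker W^1$. This subspace depends on at most $(c+1)(N-1-c)$ parameters and imposes $(c+1)N$ conditions on $W^1$. The line $v$ adds $c$ parameters. So the loss is at least $(c+1)^2-c-1$. Even if a second line is chosen at position $1$, it is at least $c^2\ge\binom{c+1}{2}$.

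Consider a horizontal step $j$, and write $c=c_j$, $c'=c_{j+1}$ and $\epsilon=\epsilon_j$. By Lemma \ref{inj}, the spaces $W^{j+1/2}_\epsilon$ that annihilate the current line form a hyperplane in the projective space of all choices. Within this hyperplane, persistence is a linear condition of codimension $c$. The dimension of $\cok W^{j+1/2}$ is $c+2$ if the step is persistent and $c+1$ otherwise.

Next choose $W^{j+1}_\epsilon$. Then $\cok W^{j+1}$ is either a hyperplane in $\cok W^{j+1/2}$ or all of it. By Lemma \ref{inj}, the latter is a linear condition of codimension $\dim\cok W^{j+1/2}$. We obtain four cases:
\[
\begin{array}{c|cccc}
\text{persistent}&\text{yes}&\text{yes}&\text{no}&\text{no}\\ \hline
c'&c&c+1&c-1&c\\
\text{loss}&c&2c+2&0&c+1
\end{array}
\]
A vertical step gives the same table, with $\ker$ and $\cok$ interchanged. In each case the loss equals
\[
c'+\binom{c'+1}{2}-\binom{c+1}{2},
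\]
plus one if the step is not persistent. If $j+1$ is a corner, the choice of the new line recovers $c'$ dimensions. Summing over the steps gives \eqref{def}.
\end{proof}

If some $c_p$ is positive, then $c_m>0$ or some step is not persistent, so the defect is positive. The stratum on which all $c_p$ vanish is open in a tower of Grassmann bundles over an open subset of $\mathbb P(\Gamma)$. Hence $\mathcal X$ is empty, or is irreducible of dimension $\dim\mathcal Q+2$. The same count shows that every stage of the construction has the expected dimension.

Let $X$ be the fiber of $\mathcal X$ over the geometric generic point of $\mathcal Q$, and extend the scalars of $Y$ accordingly. Then $X$ is empty or projective of pure dimension two. Its components are Galois conjugate, and a stratum of defect $e$ meets it in dimension at most $2-e$.

\begin{lem}\label{push}
Let $f(T,x)$ be a homogeneous polynomial of degree $g$ in $T$ and the $x_R$. The pushforward of $f(\sigma,x)\cap[X]$ to $Y$ is $\delta^{m+g}\langle f\rangle_D(\sigma/\delta)$.
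\end{lem}

\begin{proof}
Since all stages have the expected dimension, $[X]$ is the product of the top Chern classes of the equations. All classes are homogeneous, so we write $\delta=1$ and $\sigma=T$. The steps contribute the factors $x_R\mp\epsilon_j$, which match $H_j=H-\epsilon_jI$ and $V_j=V+\epsilon_jI$. Number the runs from left to right. It remains to show that $x_1^{a_1}\cdots x_l^{a_l}$, multiplied by the Chern classes of the other equations, pushes forward to $\one^{\top}H^{a_1}V^{a_2}H^{a_3}\cdots\one$.

Suppose that the last run is vertical, and let $v$ be the previous line. The equations for the last line form a section of $(\Gamma/v)^\vee\otimes\cO(1)$ on $\mathbb P(\cW)$. By the projective bundle formula \cite[Chapter 3]{Ful}, integrating out this line replaces $x_l^a$ by the part of degree $a$ of $c(\Gamma^\vee)/\bigl((1+x_{l-1})c(\cW)\bigr)$. For a horizontal run with $l>1$, interchange $\Gamma$ and $\cW$. By \eqref{chern}, the two rules are
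\[
x_l^a\mapsto\sum_{b=0}^a\binom{T}{b}(-x_{l-1})^{a-b},\qquad x_l^a\mapsto\sum_{b=0}^a\binom{T+b-1}{b}(-x_{l-1})^{a-b}.
\]
On the other hand, $\one^{\top}V^{b-1}\one=\binom Tb$ and $\one^{\top}H^{b-1}\one=\binom{T+b-1}{b}$. Since $H+V=\one\one^{\top}$, induction on $a$ gives
\[
V^a\one=\sum_{b=0}^a\binom Tb(-H)^{a-b}\one,\qquad H^a\one=\sum_{b=0}^a\binom{T+b-1}{b}(-V)^{a-b}\one.
\]
These are the same rules, so we are reduced to $l=1$. In that case $x_1^a$ pushes forward to the part of degree $a+1$ of $c(\cW^\vee)/c(\Gamma)$, which is $\binom{T+a}{a+1}=\one^{\top}H^a\one$.
\end{proof}

At a corner $p$ we have lines $v\subseteq\ker W^p$ and $\kappa\subseteq\cok W^p$. Thus \eqref{pairing} induces a pairing between $\Gamma/v$ and $\cW^p/\kappa$. Its determinant vanishes exactly where $c_p>0$. It defines an effective Cartier divisor $\Theta_p$ on $X$ of class $\sigma-x_R-x_{R'}$, where $R,R'$ are the runs meeting at $p$.

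\begin{lem}\label{fibers}
The map $X\to Y$ has finitely many fibers of positive dimension. Each is a projective line along which only the line of one run varies. For corners $p<q$, every common component of $\Theta_p$ and $\Theta_q$ is such a fiber.
\end{lem}

\begin{proof}
By \eqref{lines}, each fiber is a product of projective spaces, one for each run. On a fiber of positive dimension some $c_p$ is positive. So the union of these fibers has dimension at most one, which proves the first two assertions.

The generic point of a common component lies in a stratum of defect at most one with $c_p,c_q>0$. Since $c_q>0$, either $c_m>0$ or some step $j\ge q$ is not persistent. This already contributes one to \eqref{def}. Hence the step $p$ is persistent, so $c_{p+1}>0$, and then $p+1$ must be a corner. The step $p$ is therefore a run by itself, and its space \eqref{lines} has dimension $c_p+1\ge2$. So the component lies in the union of the fibers of positive dimension.
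\end{proof}

\begin{proof}[Proof of Proposition \ref{surf}]
We first compute on $X$. By Lemmas \ref{integral} and \ref{push}, for $s\ne s'$,
\[
Z_sZ_{s'}=h_{i+1}(D),\qquad Z_sZ_{s'}'=h_i(D),\qquad Z_s'Z_{s'}'=h_{i-1}(D).
\]
From $Z_sZ_s'=0$ and $Z_s-Z_s'=Z_{s'}-Z_{s'}'$, we get $Z_s^2=h_{i+1}(D)-h_i(D)$ and $(Z_s')^2=h_{i-1}(D)-h_i(D)$. Summing gives (1). The same lemmas give (2) with $\Theta_p$ in place of $e_p$, and also $\Theta_p\Theta_q=\tau_D(p,q)$.

If $X$ is empty, all these numbers vanish, and we take the zero form and $\nu_R=0$. If $X$ is nonempty, then its image in $Y$ is a surface, so the ample class $\sigma-\delta/2$ has positive square on $X$. This class is a combination of $\eta$ and $\eta'$, so $D$ is active by (1). This proves (5).

Now let $\widetilde X$ be the normalization of a component of $X$. The components are conjugate, and our line bundles are defined on $\mathcal X$. So the above numbers are a fixed positive multiple of the corresponding numbers on $\widetilde X$. We take the pairing of $\widetilde X$, multiplied by this constant. By (S1), it has at most one positive eigenvalue.

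By Lemma \ref{fibers}, the span of the curves contracted by $\widetilde X\to Y$ is an orthogonal sum $\mathcal N=\bigoplus_R\mathcal N_R$, where $\mathcal N_R$ is spanned by the curves along which the line of $R$ varies. The classes from $Y$, and the $x_{R'}$ with $R'\ne R$, are orthogonal to $\mathcal N_R$. Let $n_R$ be the orthogonal projection of $x_R$ to $\mathcal N_R$, and put $\nu_R=-n_R^2\ge0$. Let $e_p$ be the projection of $\Theta_p$ to $\mathcal N^\perp$, that is,
\[
e_p=\Theta_p+n_R+n_{R'},
\]
where $R,R'$ meet at $p$. Then (2) and (3) hold. Finally, (4) follows from (S2) and Lemma \ref{fibers}.
\end{proof}

\section{Proof of Theorem \ref{words}}

We keep $1\le i\le m-2$ fixed and denote the form of Proposition \ref{surf} by $Q_D$. Given a function $u\colon[L,U]\to\mathbb R$ and $D\in[L,U]$, put
\[
\xi_D=\sum_pa_p(D)e_p,\qquad a_p(D)=\begin{cases}u(D^p)-u(D),&D^p\in[L,U],\\0,&\text{otherwise},\end{cases}
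\]
where $p$ ranges over the corners of $D$. All sums over $D$ below are taken over $[L,U]$.

\begin{lem}\label{psd}
For every $u$, we have $\sum_DQ_D(\xi_D,\xi_D)\ge0$.
\end{lem}

\begin{proof}
By Proposition \ref{surf}(3),
\begin{equation}\label{expand}
Q_D(\xi_D,\xi_D)=\sum_{p,q}a_pa_q\tau_D(p,q)+\sum_R\nu_R\Bigl(\sum_{p\text{ an endpoint of }R}a_p\Bigr)^2.
\end{equation}

First consider the terms with $|p-q|\ge2$. Such a term vanishes unless the whole square lies in $[L,U]$. By Lemma \ref{flat}(a), the total contribution of a square is
\[
2\tau_D(p,q)\bigl(u(D)-u(D^p)-u(D^q)+u(D^{pq})\bigr)^2.
\]
In at least one of $D$ and $D^p$, the corners $p$ and $q$ are not the endpoints of a common run. There $\tau(p,q)=e_pe_q\ge0$. So the contribution is nonnegative.

Next consider the terms with $p=q$. Since $a_p(D)^2=a_p(D^p)^2$, Lemma \ref{flat}(b) gives
\[
\sum_D\sum_pa_p^2\,\tau_D(p,p)=\sum_D\ \sum_{p,\,p+1\text{ corners of }D}(a_p^2+a_{p+1}^2)\,\tau_D(p,p+1).
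\]
Add the terms of \eqref{expand} with $|p-q|=1$, and those of the one-step runs $R$ between corners $p$ and $p+1$. Each such pair of corners then contributes
\[
\bigl(\tau_D(p,p+1)+\nu_R\bigr)(a_p+a_{p+1})^2=(e_pe_{p+1})(a_p+a_{p+1})^2\ge0.
\]
The remaining terms are nonnegative because $\nu_R\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{words}]
Inequality \eqref{ineq2} is trivial if $i\ge m-1$, since then $h_{i+1}=0$. It is also trivial if no member of $[L,U]$ is active. We exclude these cases.

Consider the form $Q=\sum_DQ_D$ on the plane with basis $\eta,\eta'$. By Proposition \ref{surf}(1), its matrix is
\begin{equation}\label{matrix}
N\begin{pmatrix}Nh_{i+1}-h_i&(N-1)h_i\\(N-1)h_i&Nh_{i-1}-h_i\end{pmatrix}.
\end{equation}
Put $\ell=\eta+\eta'$. Then $Q_D(\ell,\ell)>0$ for every active $D$, and $Q(\ell,\ell)>0$. Let $\zeta$ be a vector of the plane with $Q(\zeta,\ell)=0$. We claim that $Q(\zeta,\zeta)\le0$.

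Give the flip between $D$ and $D^p$ the weight $Q_D(\ell,e_p)$. By Proposition \ref{surf}(2) and Lemmas \ref{flat}(a) and \ref{cond}, this weight is symmetric in $D$ and $D^p$. It is positive if both are active, and zero otherwise. By Lemma \ref{conn}, the weighted graph on the active sets is connected, so the image of its Laplacian consists of all functions with sum zero. The numbers $Q_D(\zeta,\ell)$ sum to zero, and they vanish for inactive $D$. Hence there is a function $u$ such that
\[
Q_D(\zeta+\xi_D,\ell)=0\qquad\text{for all }D\in[L,U].
\]
It follows that $Q_D(\zeta+\xi_D,\zeta+\xi_D)\le0$. For active $D$ this holds because $Q_D$ has only one positive eigenvalue, and for inactive $D$ because $Q_D=0$.

Moreover, $\sum_DQ_D(\zeta,\xi_D)=0$, since $Q_D(\zeta,e_p)=Q_{D^p}(\zeta,e_p)$ while $a_p(D)=-a_p(D^p)$. Therefore, by Lemma \ref{psd},
\[
Q(\zeta,\zeta)\le Q(\zeta,\zeta)+\sum_DQ_D(\xi_D,\xi_D)=\sum_DQ_D(\zeta+\xi_D,\zeta+\xi_D)\le0.
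\]
This proves the claim. Thus the determinant of \eqref{matrix} is nonpositive, that is,
\[
Nh_{i-1}h_{i+1}\le h_i\,(h_{i-1}+(N-2)h_i+h_{i+1}).
\]
As $N=m+3$, this is \eqref{ineq2}.

To deduce unimodality, write $h_{i-1}=h_i+a$ and $h_{i+1}=h_i+b$. Then \eqref{ineq2} reads
\[
(N-1)h_i(a+b)+Nab\le0.
\]
So $h_{i-1}>h_i>0$ implies $h_i>h_{i+1}$. Once the sequence decreases, it keeps decreasing until it reaches zero. By Lemma \ref{conn0}, it then stays zero.
\end{proof}

\end{document}
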